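\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{cite}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=3pt}

\title{Trotter's conjecture and poset products of nearly minimum dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How small can the order dimension of a Cartesian product be?
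Dong and Wang recently disproved the Kelly--Trotter conjecture by finding posets of large dimension $d$ whose squares have dimension at most $(1+2/\log_2 6)d+O(1)$, where $1+2/\log_2 6\approx1.774$.
We lower the coefficient to its optimal value $1$: for every $d$, there is a poset $P$ with $\dim P=d$ and
\[
\dim(P\times P)\le d+6.
\]
We also show that for every poset $Q$ and every $d\ge\dim Q+6$, there is a poset $P$ with
\[
\dim(P\times Q)=\dim P=d.
\]
This proves a conjecture of Trotter from 1985 whenever the two prescribed dimensions differ by at least six.
As an application, we show that the dimension of the product of a poset with a nontrivial chain can depend on the length of the chain, which answers a question recorded by Bergman.
\end{abstract}

\section{Introduction}\label{sec:intro}

The dimension of a partially ordered set, or \emph{poset}, counts the linear orders needed to describe it.
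A linear order on the elements of a poset $P$ is a \emph{linear extension} if it contains the order of $P$, and a nonempty family of linear extensions is a \emph{realizer} if its intersection is the order of $P$.
Dushnik and Miller~\cite{DM} defined $\dim P$ as the minimum size of a realizer.

Posets and graphs in this paper are finite, and posets are nonempty.
Every Cartesian product satisfies
\begin{equation}\label{eq:trivial}
\max\{\dim P,\dim Q\}\le\dim(P\times Q)\le\dim P+\dim Q.
\end{equation}
To measure how close a product can come to the lower bound, define
\[
\delta(m,n)=\min\{\dim(P\times Q):\dim P=n,\ \dim Q=m\}\qquad(1\le m\le n).
\]
Two opposite predictions were made about this function.
The conjecture of Kelly and Trotter~\cite{KT} from 1982 says that $\delta(m,n)\ge m+n-2$.
In 1985, Trotter~\cite{Trotter} conjectured instead that
\begin{equation*}\tag{T}\label{eq:T}
\delta(m,n)=n
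\end{equation*}
whenever $1\le m\le n$; see also~\cite[Section~1]{DW1}.

For a long time the evidence favored the first prediction.
Dimension is additive for posets with distinct least and greatest elements, by a theorem of Baker~\cite{Baker}.
The square of the standard example of dimension $n\ge3$ has dimension $2n-2$~\cite{Trotter}.
Work of Reuter~\cite{Reuter}, of Felsner, M\"utze, and Wittmann~\cite{FMW}, and of Dong and Wang~\cite{DW1} shows that $\delta(3,3)=4$, so~\eqref{eq:T} cannot hold without exceptions.
Related questions are collected by Bergman~\cite{Bergman1,Bergman2}.

Dong and Wang~\cite{DW2} then disproved the Kelly--Trotter conjecture.
Their main theorem~\cite[Theorem~3.3]{DW2} states that if $R$ is the incidence poset of a large complete graph and $d=\dim R$, then
\begin{equation}\label{eq:DW}
\dim(R\times R)\le\left(1+\frac{2}{\log_2 6}\right)d+O(1).
\end{equation}
To our knowledge, this is the best previous upper bound on $\delta(d,d)$ for large $d$.
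Their Theorem~4.6 also gives $\delta(3,n)=n$ for $n\ge8$.

We show that Trotter's prediction is always correct up to an additive constant.
For squares, the statement is as follows.

\begingroup
\renewcommand{\thetheorem}{\ref*{thm:main}}
\begin{theorem}
For every integer $d\ge7$, there is a poset $P$ of height two such that $\dim P=d$ and
\[
\dim(P\times P)\le d+6.
\]
More generally, given $k\ge1$, we can choose $P$ so that $\dim(P^j)\le d+6(j-1)$ for $1\le j\le k$.
\end{theorem}
\endgroup

For $d\le6$, the bound $d+6$ holds for every poset of dimension $d$.
By~\eqref{eq:trivial}, the bound on $\dim(P\times P)$ is optimal apart from the constant $6$.
Thus the largest possible value of $2\dim P-2-\dim(P\times P)$ in dimension $d$ lies between $d-8$ and $d-2$, whereas~\eqref{eq:DW} gives about $0.226d$.
Our posets differ from those in~\eqref{eq:DW}, and we make no claim about incidence posets of complete graphs.

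When the dimensions of the factors differ by at least six, we attain the lower bound in~\eqref{eq:trivial} exactly.
The factor of smaller dimension may even be prescribed.

\begingroup
\renewcommand{\thetheorem}{\ref*{thm:absorb}}
\begin{theorem}
For every poset $Q$ and every integer $d\ge\dim Q+6$, there is a poset $P$ of height two such that
\[
\dim(P\times Q)=\dim P=d.
\]
In particular, \eqref{eq:T} holds whenever $n\ge m+6$.
\end{theorem}
\endgroup

Write $[\ell]$ for the set $\{1,\ldots,\ell\}$, regarded also as a chain.
Bergman~\cite[Question~3.4]{Bergman1} records the question of whether $\dim(X\times C)=\dim(X\times[2])$ for every poset $X$ and every chain $C$ with more than one element; it is still listed as open in~\cite{Bergman2}.
Combining our construction with a theorem of~\cite{DW2} on coverings, we obtain a negative answer.

\begingroup
\renewcommand{\thetheorem}{\ref*{thm:chains}}
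\begin{theorem}
For every integer $\ell\ge2$, there are a poset $X$ and an integer $\ell'>\ell$ such that
\[
\dim(X\times[\ell])<\dim(X\times[\ell']).
\]
\end{theorem}
\endgroup

Our examples are adjacency posets of $d$-chromatic graphs that map homomorphically to Borsuk graphs.
We embed such a poset using two kinds of coordinates.
Six coordinates come from a recursive construction of the graph and take care of all incomparable pairs except some pairs of one special form.
The other $d-6$ come from the sphere.
They change little along comparabilities and reverse each remaining pair by a wide margin.
Because of this margin, several factors can share these $d-6$ coordinates by adding their values at different scales.

Section~\ref{sec:prelim} contains three known tools.
Section~\ref{sec:six} constructs the graphs and the six coordinates, adapting the box representation of Tutte's graphs found by Davies~\cite{Davies}.
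Products are treated in Section~\ref{sec:products}, and chains in Section~\ref{sec:chains}.

\section{Adjacency posets and Borsuk graphs}\label{sec:prelim}

Products of posets, including $\RR^s$, carry the coordinatewise order.
A map $f$ between posets is \emph{order preserving} if $x\le y$ implies $f(x)\le f(y)$, and is an \emph{order embedding} if the converse holds as well.
We use the standard fact that $\dim P\le s$ if and only if $P$ has an order embedding into $\RR^s$, or equivalently into $[\,|P|\,]^s$.

For a vertex $v$ of a graph $G$, let $N(v)$ be its set of neighbors and let $N[v]=N(v)\cup\{v\}$.
The chromatic number of $G$ is $\chi(G)$.
A \emph{homomorphism} of graphs is a map of vertices that sends edges to edges.

\begin{definition}
The \emph{adjacency poset} $P_G$ of a graph $G$ has two elements $a_v,b_v$ for each $v\in V(G)$.
Its only strict relations are $a_v<b_w$ for adjacent vertices $v$ and $w$.
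\end{definition}

The next observation is due to Felsner and Trotter~\cite{FT}; see also~\cite{FLT}.

\begin{lemma}\label{lem:adjacency}
Every nonempty graph $G$ satisfies $\dim P_G\ge\chi(G)$.
\end{lemma}

\begin{proof}
Let $f:P_G\to\RR^s$ be an order embedding.
Since $a_v\nleq b_v$, each vertex $v$ has an index $i(v)\in[s]$ with $f_{i(v)}(a_v)>f_{i(v)}(b_v)$.
If $vw$ were an edge with $i(v)=i(w)=i$, we would have
\[
f_i(a_v)\le f_i(b_w)<f_i(a_w)\le f_i(b_v)<f_i(a_v).
\]
Hence $v\mapsto i(v)$ is a proper coloring.
\end{proof}

We use the Lusternik--Schnirelmann form of the Borsuk--Ulam theorem~\cite[Theorem~2.1.1]{Matousek}: if the sphere $S^n$ is covered by $n+1$ closed sets, then one of them contains two antipodal points.
It yields the following finite version of the Borsuk graph of Erd\H{o}s and Hajnal~\cite{EH}.
For $z\in\RR^d$, write $\|z\|=\max_i|z_i|$.

\begin{lemma}\label{lem:borsuk}
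Let $d\ge3$ and $W\ge1$ be integers.
There is a graph $H$ with $V(H)\subseteq\RR^d$ and $\chi(H)=d$, and a proper coloring $\kappa_0:V(H)\to[d]$, such that:
\begin{enumerate}
\item $\|z\|=dW$ and $z_{\kappa_0(z)}>W$ for every vertex $z$;
\item $\|z+z'\|\le1$ for every edge $zz'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=\{z\in\RR^d:z_1+\cdots+z_d=0,\ \|z\|=dW\}$.
Radial projection is a homeomorphism from $S$ to $S^{d-2}$ that preserves antipodes.
By compactness, there is a finite set $V(H)\subseteq S$ such that every point of $S$ is within distance $1/2$ of $V(H)$.
Join distinct $z,z'\in V(H)$ when $\|z+z'\|\le1$.

If the coordinates of a vector sum to zero and are all at most $W$, then they are all at least $-(d-1)W$.
Hence every $z\in S$ has a coordinate larger than $W$, and we let $\kappa_0(z)$ be the least index of such a coordinate.
Two vertices of color $i$ satisfy $z_i+z'_i>2W>1$, so $\kappa_0$ is proper.

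Suppose that $H$ has a proper coloring with $d-1$ colors.
For each color, take the set of points of $S$ at distance at most $1/2$ from a vertex of that color.
These $d-1$ closed sets cover $S$, so one of them contains points $y$ and $-y$.
We obtain vertices $z,z'$ of the same color with $\|z-y\|\le1/2$ and $\|z'+y\|\le1/2$.
Then $\|z+z'\|\le1$, and $z\ne z'$ because $\|2z\|>1$.
Thus $zz'$ is a monochromatic edge, a contradiction.
\end{proof}

A \emph{doubly ordered set} is a finite set with two linear orders $<_1$ and $<_2$.
An \emph{embedding} of doubly ordered sets is an injection that preserves both orders.
Our last tool is a folklore Ramsey statement.

\begin{lemma}\label{lem:ramsey}
For every doubly ordered set $M$ and every integer $c\ge1$, there is a nonempty doubly ordered set $X$ with the following property.
For every map $\psi:X\to[c]$, there are a color $j\in\psi(X)$ and an embedding $\varphi:M\to X$ such that $\psi(\varphi(v))=j$ for all $v\in M$.
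\end{lemma}

\begin{proof}
If $M$ is empty, take a single point.
Otherwise let $X=M^c$, with the two lexicographic orders induced by $<_1$ and $<_2$.
We use induction on $c$, the case $c=1$ being clear.
If every fiber $\{v\}\times M^{c-1}$ contains a point of color $c$, let $\varphi(v)$ be such a point.
If not, some fiber is a copy of $M^{c-1}$ colored from $[c-1]$, and the induction hypothesis applies to it.
\end{proof}

\section{Six-coordinate representations of adjacency posets}\label{sec:six}

In this section, we replace an arbitrary graph $H$ by a graph $G$ that maps to $H$ and has the same chromatic number.
The gain is that six coordinates describe $P_G$, apart from some of the pairs $(a_v,b_v)$.
The structure we need on $G$ is the following.
Two sets are \emph{nested} if one contains the other.

\begin{definition}\label{def:layout}
Let $\kappa$ be a proper coloring of a graph $G$ by positive integers.
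A \emph{layout} of $(G,\kappa)$ consists of two linear orders $<_1,<_2$ on $V(G)$ and sets $B(v)\subseteq V(G)$ with $v\in B(v)$, one for each vertex $v$, such that:
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L:nested} any two sets $B(v),B(w)$ are disjoint or nested, and they are nested if $vw$ is an edge;
\item\label{L:between} for $t\in\{1,2\}$, if $v\in B(w)$ and $u\le_t v\le_t u'$ for some $u,u'\in N[w]$, then $v\in N[w]$;
\item\label{L:ends} for $t\in\{1,2\}$, in the order $<_t$ each vertex of color $2t-1$ follows all its neighbors, and each vertex of color $2t$ precedes all its neighbors;
\item\label{L:inner} if $\kappa(w)\in\{5,6\}$, then $\kappa(v)\in\{5,6\}$ for all $v\in B(w)$.
\end{enumerate}
\end{definition}

\subsection{Construction of the graphs}

We follow Tutte's construction~\cite{Descartes}, in which many copies of a graph are matched to one independent set.
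As in the partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}, we carry out one step for each vertex of $H$.
Conditions~\ref{L:nested} and~\ref{L:between} are an order-theoretic counterpart of the grounded boxes of Davies~\cite{Davies}.
Conditions~\ref{L:ends} and~\ref{L:inner} are added so that we can later determine $\dim P_G$ exactly.

\begin{proposition}\label{prop:lift}
Let $H$ be a graph with $\chi(H)=d\ge2$, and let $\kappa_0:V(H)\to[d]$ be a proper coloring.
There are a graph $G$ without isolated vertices and a homomorphism $z:G\to H$ such that $\chi(G)=d$ and $(G,\kappa_0\circ z)$ has a layout.
\end{proposition}

\begin{proof}
List the vertices of $H$ as $h_1,\ldots,h_p$, beginning with all those of color $5$ or $6$.
Let $H_i$ be the subgraph induced by $h_1,\ldots,h_i$.
For $0\le i\le p$, we construct a graph $G_i$, a homomorphism $z:G_i\to H_i$, and a layout of $(G_i,\kappa)$, where $\kappa=\kappa_0\circ z$.
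They will have the following property.
\begin{enumerate}[label=$(\ast)$]
\item For every proper coloring $\psi:V(G_i)\to[d-1]$, there are vertices $v_1,\ldots,v_i$ of $G_i$ with $z(v_s)=h_s$ for $s\in[i]$ such that $h_s\mapsto\psi(v_s)$ is a proper coloring of $H_i$.
\end{enumerate}

Let $G_0$ be the graph with no vertices.
Given $G_{i-1}$, let
\[
M=\{v\in V(G_{i-1}):z(v)\text{ is adjacent to }h_i\},
\]
doubly ordered by the layout.
Take $X$ from Lemma~\ref{lem:ramsey} with $c=d-1$.
The graph $G_i$ consists of the independent set $X$ and, for each embedding $\varphi:M\to X$, a separate copy of $G_{i-1}$ with vertices $v^\varphi$.
In addition, we join $v^\varphi$ to $\varphi(v)$ for every $\varphi$ and every $v\in M$.
Setting $z(v^\varphi)=z(v)$, and $z(x)=h_i$ for $x\in X$, defines a homomorphism to $H_i$.

To prove $(\ast)$, let $\psi:V(G_i)\to[d-1]$ be proper.
Choose $j$ and $\varphi$ as in Lemma~\ref{lem:ramsey}, and let $v_i\in X$ satisfy $\psi(v_i)=j$.
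Choose $v_1,\ldots,v_{i-1}$ by applying $(\ast)$ to the copy indexed by $\varphi$.
If $s<i$ and $h_s$ is adjacent to $h_i$, then $v_s=u^\varphi$ for some $u\in M$.
Its neighbor $\varphi(u)$ satisfies $\psi(\varphi(u))=j$, so $\psi(v_s)\ne\psi(v_i)$.
This proves $(\ast)$ for $G_i$.

We next define the layout.
Let $B(x)=V(G_i)$ for $x\in X$, and let $B(v^\varphi)=\{u^\varphi:u\in B(v)\}$.
Condition~\ref{L:nested} holds because the copies are disjoint and every new edge has an end in $X$.
If $h_i$ has color $5$ or $6$, then so do $h_1,\ldots,h_{i-1}$, and hence~\ref{L:inner} holds.

Fix $t\in\{1,2\}$.
For $x\in X$, call
\[
N[x]=\{x\}\cup\{v^\varphi:v\in M,\ \varphi(v)=x\}
\]
a \emph{cluster}.
The clusters are pairwise disjoint, and each contains at most one vertex of each copy.
List the clusters one after another, following the order $<_t$ of $X$.
Inside each cluster, put the vertices of color $2t$ first and those of color $2t-1$ last.

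It remains to place the vertices $v^\varphi$ with $v\notin M$.
If $u$ is the last element of $M$ preceding $v$ in $<_t$, put $v^\varphi$ in the gap immediately after the cluster $N[\varphi(u)]$.
If there is no such $u$, put $v^\varphi$ in the gap before the first cluster.
Inside each gap, list the vertices copy by copy, keeping the old order within a copy.
In the resulting order $<_t$ on $V(G_i)$, every cluster is an interval.
Since each $\varphi$ preserves $<_t$, the restriction to every copy is the old order.

Condition~\ref{L:ends} is inherited for edges inside a copy.
It holds for a new edge because the two ends lie in one cluster and have different colors.

Condition~\ref{L:between} holds for $w\in X$ because $N[w]$ is an interval.
Now suppose that $v^\varphi\in B(w^\varphi)$ lies weakly between two members of $N[w^\varphi]$.
We may assume that $v\ne w$.
The only possible member of $N[w^\varphi]$ outside the copy is $\varphi(w)$, which occurs when $w\in M$.
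In that case $\varphi(w)$ and $w^\varphi$ lie in a cluster that does not contain $v^\varphi$, so they are on the same side of $v^\varphi$.
We may therefore replace $\varphi(w)$ by $w^\varphi$, and~\ref{L:between} for $G_{i-1}$ gives $v^\varphi\in N[w^\varphi]$.
This completes the construction of $G_i$.

Since $\chi(H)=d$, property $(\ast)$ shows that $G_p$ has no proper $(d-1)$-coloring.
As $\kappa$ is proper, $\chi(G_p)=d$.
Obtain $G$ by deleting the isolated vertices of $G_p$.
This leaves the chromatic number unchanged, and restricting the orders and the sets $B(v)$ gives a layout of $G$.
\end{proof}

\subsection{Construction of the coordinates}

We now turn a layout into three pairs of coordinates.
The use of two coordinates for each system of intervals is familiar from the relation between boxicity and dimension~\cite{ABC}, which Esperet and Joret~\cite{EJ} applied to adjacency posets.
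Here the same coordinates also reverse the pairs $(a_v,b_v)$ for six entire color classes.

\begin{proposition}\label{prop:six}
Suppose that $G$ has no isolated vertices and that $(G,\kappa)$ has a layout.
Then there is an order-preserving map $e:P_G\to\RR^6$ with the following property.
If $e(x)\le e(y)$ but $x\nleq y$, then $(x,y)=(a_v,b_v)$ for a vertex $v$ with $\kappa(v)\ge7$.
\end{proposition}

\begin{proof}
For each vertex $v$, define
\[
\bigl(\Sigma(a_v),\Sigma(b_v)\bigr)=
\begin{cases}
(\{+\},\{-\}),&\kappa(v)=5,\\
(\{-\},\{+\}),&\kappa(v)=6,\\
(\{+,-\},\{+,-\}),&\text{otherwise},
\end{cases}
\]
and let $T(x)=B(v)\times\Sigma(x)$ for $x\in\{a_v,b_v\}$.

Any two of the sets $T(x)$ are disjoint or nested.
Indeed, suppose that $T(x)$ meets $T(y)$, where $x\in\{a_v,b_v\}$ and $y\in\{a_w,b_w\}$.
By~\ref{L:nested}, we may assume that $B(v)\subseteq B(w)$.
If $\kappa(w)\notin\{5,6\}$, then $\Sigma(x)\subseteq\Sigma(y)$.
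Otherwise~\ref{L:inner} gives $\kappa(v)\in\{5,6\}$, so $\Sigma(x)$ and $\Sigma(y)$ are intersecting singletons.
In both cases $T(x)\subseteq T(y)$.

It follows that we can identify $V(G)\times\{+,-\}$ with a set of integers so that each $T(x)$ consists of consecutive integers.
To do so, list the maximal sets one after another and proceed recursively inside each of them.
Let $p(v)$ and $q(v)$ be the positions of $v$ in $<_1$ and $<_2$.
Since no neighborhood is empty, we can define
\begin{align*}
e(a_v)&=\bigl(p(v),\ -p(v),\ \min q(N(v)),\ -\max q(N(v)),\ \min T(a_v),\ -\max T(a_v)\bigr),\\
e(b_w)&=\bigl(\max p(N(w)),\ -\min p(N(w)),\ q(w),\ -q(w),\ \max T(b_w)+\tfrac12,\ -\min T(b_w)\bigr).
\end{align*}
Then $e(a_v)\le e(b_w)$ if and only if all of the following hold:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\min p(N(w))\le p(v)\le\max p(N(w))$;
\item $\min q(N(v))\le q(w)\le\max q(N(v))$;
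\item $T(a_v)\cap T(b_w)\ne\varnothing$.
\end{enumerate}

Let $vw$ be an edge.
Then (a) and (b) are immediate.
The sets $B(v)$ and $B(w)$ meet by~\ref{L:nested}, and $\Sigma(a_v)$ meets $\Sigma(b_w)$ because $\kappa(v)\ne\kappa(w)$.
Hence (c) holds, and $e$ is order preserving.

Now suppose that $e(x)\le e(y)$ and $x\nleq y$.
The first two coordinates show that $x$ and $y$ are not both of the form $a_v$.
The next two show that they are not both of the form $b_v$.
The sum of the last two coordinates is positive at each $b_w$ and nonpositive at each $a_v$, which excludes $(x,y)=(b_w,a_v)$.
Therefore $(x,y)=(a_v,b_w)$, where $v$ and $w$ are not adjacent, and (a)--(c) hold.

By (c) and~\ref{L:nested}, we have $v\in B(w)$ or $w\in B(v)$.
In the first case, (a) and~\ref{L:between} give $v\in N[w]$.
In the second, (b) and~\ref{L:between} give $w\in N[v]$.
Thus $v=w$.
By (a) and (b), this vertex has neighbors on both sides in both orders, so~\ref{L:ends} excludes the colors $1,2,3,4$.
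By (c), the sets $\Sigma(a_v)$ and $\Sigma(b_v)$ meet, which excludes the colors $5$ and $6$.
\end{proof}

\section{Products of nearly minimum dimension}\label{sec:products}

In this section, we apply the preceding construction to Borsuk graphs.
Theorems~\ref{thm:main} and~\ref{thm:absorb} both follow from the next proposition.

\begin{proposition}\label{prop:product}
Let $d\ge7$ and $k,\ell\ge1$ be integers.
There is a graph $G$ with $\chi(G)=d$ whose adjacency poset $P=P_G$ satisfies $\dim P=d$ and
\[
\dim\bigl(P^j\times[\ell]^{d-6}\bigr)\le d+6(j-1)\qquad\text{for every }j\in[k].
\]
\end{proposition}

\begin{proof}
Set
\[
\lambda=4d,\qquad \mu=\lambda^k,\qquad W=\mu\ell+2.
\]
Since $2dW+1\le(\lambda-1)W$, summing geometric series gives
\begin{equation}\label{eq:scales}
2\sum_{s=1}^k\lambda^{s-1}<\mu
\qquad\text{and}\qquad
(2dW+1)\sum_{s=1}^{t-1}\lambda^{s-1}\le\lambda^{t-1}W\quad(t\ge1).
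\end{equation}
Take $H$ and $\kappa_0$ from Lemma~\ref{lem:borsuk}, and then $G$ and $z:G\to H$ from Proposition~\ref{prop:lift}.
Let $\kappa=\kappa_0\circ z$ and $P=P_G$, and take $e:P\to\RR^6$ from Proposition~\ref{prop:six}.

Each $z(v)$ is a vector $(z_1(v),\ldots,z_d(v))$.
Let $I=\{7,\ldots,d\}$, and define $f:P\to\RR^I$ by
\[
f_i(a_v)=z_i(v),\qquad f_i(b_v)=1-z_i(v)\qquad(i\in I).
\]
For every $i\in I$, Lemma~\ref{lem:borsuk} gives
\begin{align}
0\le f_i(y)-f_i(x)&\le2&&\text{if }x\le y,\label{eq:short}\\
|f_i(x)-f_i(y)|&\le2dW+1&&\text{for all }x,y\in P,\label{eq:range}\\
f_i(a_v)-f_i(b_v)&>2W-1&&\text{if }\kappa(v)=i.\label{eq:far}
\end{align}

Fix $j\in[k]$.
For $\mathbf x=(x_1,\ldots,x_j)\in P^j$ and $u\in[\ell]^I$, let
\[
g(\mathbf x,u)=\mu u+\sum_{s=1}^j\lambda^{s-1}f(x_s),
\qquad
F(\mathbf x,u)=\bigl(e(x_1),\ldots,e(x_j),g(\mathbf x,u)\bigr).
\]
The map $F$ has $6j+d-6$ real coordinates, and it is order preserving because $e$ and $f$ are.
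We claim that it is an order embedding.
Assume that $F(\mathbf x,u)\le F(\mathbf y,u')$.

Suppose that $x_t\nleq y_t$ for some $t$, and take the largest such $t$.
As $e(x_t)\le e(y_t)$, Proposition~\ref{prop:six} shows that $(x_t,y_t)=(a_v,b_v)$ with $i=\kappa(v)\in I$.
We estimate the $i$th coordinate of $g$, using~\eqref{eq:far} for $s=t$, \eqref{eq:range} for $s<t$, and~\eqref{eq:short} for $s>t$.
Together with~\eqref{eq:scales}, this gives
\begin{align*}
g_i(\mathbf x,u)-g_i(\mathbf y,u')
&>\lambda^{t-1}(2W-1)-(2dW+1)\sum_{s=1}^{t-1}\lambda^{s-1}-2\sum_{s=t+1}^{j}\lambda^{s-1}-\mu(\ell-1)\\
&\ge\lambda^{t-1}(W-1)-\mu\ell>0,
\end{align*}
a contradiction.
Hence $\mathbf x\le\mathbf y$.

If $u_i>u'_i$ for some $i\in I$, then~\eqref{eq:short} and~\eqref{eq:scales} give
\[
g_i(\mathbf x,u)-g_i(\mathbf y,u')\ge\mu-2\sum_{s=1}^j\lambda^{s-1}>0,
\]
which is again impossible.
Thus $u\le u'$, and $F$ is an order embedding.

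The case $j=1$ shows that $\dim P\le d$, and Lemma~\ref{lem:adjacency} gives $\dim P\ge\chi(G)=d$.
\end{proof}

\begin{theorem}\label{thm:main}
For every integer $d\ge7$, there is a poset $P$ of height two such that $\dim P=d$ and
\[
\dim(P\times P)\le d+6.
\]
More generally, given $k\ge1$, we can choose $P$ so that $\dim(P^j)\le d+6(j-1)$ for $1\le j\le k$.
\end{theorem}

\begin{proof}
We may assume that $k\ge2$.
Apply Proposition~\ref{prop:product} with $\ell=1$.
\end{proof}

\begin{theorem}\label{thm:absorb}
For every poset $Q$ and every integer $d\ge\dim Q+6$, there is a poset $P$ of height two such that
\[
\dim(P\times Q)=\dim P=d.
\]
In particular, \eqref{eq:T} holds whenever $n\ge m+6$.
\end{theorem}

\begin{proof}
Take $P$ from Proposition~\ref{prop:product} with $k=1$ and $\ell=|Q|$.
Since $Q$ embeds into $[\ell]^{d-6}$, we have $d=\dim P\le\dim(P\times Q)\le d$.
\end{proof}

\begin{corollary}\label{cor:delta}
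For all integers $1\le m\le n$, we have $n\le\delta(m,n)\le\max\{n,m+6\}$.
\end{corollary}

\begin{proof}
The lower bound and the case $n\le6$ follow from~\eqref{eq:trivial}, and the case $n\ge m+6$ is Theorem~\ref{thm:absorb}.
Let $7\le n<m+6$, and let $Q$ be any poset of dimension $m$.
Take $P$ from Proposition~\ref{prop:product} with $d=n$, $k=1$, and $\ell=|Q|$.
Then $P\times Q$ embeds into $(P\times[\ell]^{n-6})\times[\ell]^{m-n+6}$, whose dimension is at most $n+(m-n+6)=m+6$.
\end{proof}

Table~\ref{tab:delta} places these bounds beside the earlier results mentioned in the introduction.

\begin{table}[htbp]
\centering
\caption{Bounds on $\delta(m,n)$.}
\label{tab:delta}
\begin{tabular}{lll}
\toprule
Range & Result & Source\\
\midrule
$m=n=3$ & $\delta(m,n)=4$ & \cite{Trotter,DW1}\\
$m=3$, $n\ge8$ & $\delta(m,n)=n$ & \cite{DW2}\\
$m=n\to\infty$ & $\delta(m,n)\le1.774\,n+O(1)$ & \cite{DW2}\\
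\midrule
$n\ge m+6$ & $\delta(m,n)=n$ & Theorem~\ref{thm:absorb}\\
$m\le n\le m+5$ & $n\le\delta(m,n)\le m+6$ & Corollary~\ref{cor:delta}\\
\bottomrule
\end{tabular}
\end{table}

We do not know whether the constant $6$ can be reduced.
It cannot be replaced by $0$ in every dimension, because $\delta(3,3)=4$.

\medskip
\noindent\textbf{Problem.}
Is there, for every sufficiently large $d$, a poset $P$ with $\dim(P\times P)=\dim P=d$?

\section{Coverings and lengths of chains}\label{sec:chains}

The poset in Proposition~\ref{prop:product} depends on the length $\ell$.
In this section, we show that for large $d$ no adjacency poset of a $d$-chromatic graph works for all lengths, and we deduce Theorem~\ref{thm:chains}.
We need Reuter's covering property~\cite{Reuter,FMW}, in the coordinate form used in~\cite{DW2}.

\begin{definition}
An \emph{$(r,s)$-covering} of a poset $P$ consists of an order embedding $f$ of $P$ into a product of finite chains $C_1,\ldots,C_s$, together with maps $\gamma_i:C_i\to[r]$, such that
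\[
\{\gamma_i(f_i(x)):i\in[s],\ f_i(x)=f_i(y)\}=[r]\qquad\text{whenever }x\le y.
\]
\end{definition}

The following result of Dong and Wang is part of~\cite[Theorem~5.6]{DW2}.

\begin{proposition}\label{prop:DW}
Let $r,s$ be positive integers and let $P$ be a poset.
If $\dim(P\times[\ell]^r)\le s$ for all $\ell\ge2$, then $P$ has an $(r,s)$-covering.
\end{proposition}

A covering of $P_G$ with $r$ close to $s$ forces $\chi(G)$ to be much smaller than $s$.
The proof uses cover-free families, in the manner of Linial's color reduction~\cite{Linial}.

\begin{lemma}\label{lem:no-covering}
Suppose that $P_G$ has an $(r,s)$-covering with $s\ge2$, and let $t=4(s-r)+1$.
Then
\[
\chi(G)\le2\lceil3t^2\ln s\rceil.
\]
\end{lemma}

\begin{proof}
For $x\in P_G$, the list $\gamma_1(f_1(x)),\ldots,\gamma_s(f_s(x))$ contains every element of $[r]$, since $x\le x$.
Let $S(x)$ be the set of indices whose entry occurs more than once in this list.
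An entry occurring $n\ge2$ times accounts for $n\le2(n-1)$ indices, so $|S(x)|\le2(s-r)$.
If $x\le y$, then every element of $[r]$ occurs at an index where $f(x)$ and $f(y)$ agree.
Hence
\begin{equation}\label{eq:differ}
x\le y\ \text{ and }\ f_i(x)\ne f_i(y)
\quad\Longrightarrow\quad
i\in S(x)\cap S(y).
\end{equation}

For each vertex $v$, choose $i(v)$ with $f_{i(v)}(a_v)>f_{i(v)}(b_v)$.
As in Lemma~\ref{lem:adjacency}, adjacent vertices receive different indices.
Let $U(v)=(S(a_v)\cup S(b_v))\setminus\{i(v)\}$, so that $|U(v)|\le t-1$.
Say that a set $J\subseteq[s]$ \emph{suits} $v$ if it contains $i(v)$ and is disjoint from $U(v)$.

If each index is put into $J$ independently with probability $1/t$, then $J$ suits $v$ with probability at least $t^{-1}(1-1/t)^{t-1}>1/(3t)$.
The pair $(i(v),U(v))$ takes at most $s^t$ values.
For $q=\lceil3t^2\ln s\rceil$, we have $s^t(1-1/(3t))^q<1$.
By the union bound, there are sets $J_1,\ldots,J_q$ such that every vertex $v$ is suited by some $J_{j(v)}$.

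The restrictions of $f(a_v)$ and $f(b_v)$ to $J_{j(v)}$ are different.
Color $v$ by the index $j(v)$ together with one bit recording which restriction is lexicographically smaller.

Let $vw$ be an edge with $j(v)=j(w)$, and write $J=J_{j(v)}$.
Since $J\cap S(a_v)\subseteq\{i(v)\}$ and $J\cap S(b_w)\subseteq\{i(w)\}$, it follows from~\eqref{eq:differ} that $f(a_v)$ and $f(b_w)$ agree on $J$.
By symmetry, so do $f(a_w)$ and $f(b_v)$.
Thus $v$ and $w$ receive opposite bits, and we have a proper coloring with $2q$ colors.
\end{proof}

\begin{theorem}\label{thm:chains}
For every integer $\ell\ge2$, there are a poset $X$ and an integer $\ell'>\ell$ such that
\[
\dim(X\times[\ell])<\dim(X\times[\ell']).
\]
\end{theorem}

\begin{proof}
Let $d=10^5$ and $r=d-6$.
Proposition~\ref{prop:product} provides a graph $G$ with $\chi(G)=d$ such that $P=P_G$ satisfies $\dim(P\times[\ell]^r)=d$.
Since $\ln d<12$, we have
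\[
2\lceil3\cdot25^2\ln d\rceil\le45\,000<d,
\]
so Lemma~\ref{lem:no-covering} shows that $P$ has no $(r,d)$-covering.
By Proposition~\ref{prop:DW}, there is an integer $\ell'$ with $\dim(P\times[\ell']^r)>d$, and necessarily $\ell'>\ell$.

Replace the $r$ factors $[\ell]$ by $[\ell']$ one at a time.
Some replacement increases the dimension, and we let $X$ be the product of $P$ with the other $r-1$ chains at that step.
\end{proof}

\begin{remark}
The bound~\eqref{eq:DW} is derived from the inequality $\dim(P\times P)\le\max\{\dim P,r\}+s-r$, valid when $P$ has an $(r,s)$-covering~\cite[Proposition~2.2]{DW2}.
For this inequality to give $d+c$, where $d=\dim P$ and $c$ is a constant, we would need $s-r\le c$ and $s\le d+c$.
For our posets, Lemma~\ref{lem:no-covering} would then give $d=O(\log d)$.
So for large $d$, no covering of these posets yields Theorem~\ref{thm:main} in this way.
\end{remark}

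\end{document}
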